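# A short elementary proof that the moduli of the $\ell_p$ basis span $\ell_r$ in the free Banach lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Tradacete and Villanueva proved that, for $p>2$, the moduli of the unit vectors in the free Banach lattice over $\ell_p$ are equivalent to the basis of $\ell_r$, where $1/r=1/2+1/p$. For $c_0$ the same holds with $r=2$. We prove each of the two estimates in one paragraph, from the universal property and Hölder's inequality. The proof does not call on the inequalities of Grothendieck, Krivine or Khintchine, on summing operators, on functional calculus, or on the explicit formula for the free norm. It lowers the upper constant from $K_G$ to $\sqrt e$ and gives the optimal lower constants. We also give a short proof of the application to weak compact generation.

## 1. Introduction

All spaces are real. The free Banach lattice over a Banach space $E$, constructed in [2], is a Banach lattice $FBL[E]$ generated by the range of a linear isometry $x\mapsto\delta_x$ and having the following universal property.

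> For every bounded operator $T$ from $E$ into a Banach lattice $X$, there is a unique lattice homomorphism $\widehat T:FBL[E]\to X$ with $\widehat T\delta_x=Tx$. Moreover $\|\widehat T\|=\|T\|$.

Throughout, $2<p\le\infty$ and $1/r=1/2+1/p$. We take $E=\ell_p$ if $p<\infty$ and $E=c_0$ if $p=\infty$. The unit vector basis of $E$ is $(e_j)$.

**Theorem.** *For every $\lambda\in\mathbb R^m$,*
$$
\frac1{\sqrt2}\,\|\lambda\|_r\ \le\ \Big\|\sum_{j=1}^m\lambda_j|\delta_{e_j}|\Big\|_{FBL[E]}\ \le\ \sqrt e\,\|\lambda\|_r .
$$
*If the $\lambda_j$ all have the same sign, the lower estimate holds with constant $1$. Both lower constants are optimal for every $p$.*

### Previous results

The equivalence with the $\ell_r$ basis is the main theorem of Avilés, Tradacete and Villanueva [1, Theorem 5 and Remark 6]. Their upper constant is Grothendieck's constant $K_G$. They pass to the square function $(\sum|z_j|^2)^{1/2}$ by lattice functional calculus and then apply Krivine's lattice version of Grothendieck's inequality. For the lower estimate, they test the explicit formula for the free norm on functionals built from a Walsh matrix.

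Oikhberg, Taylor, Tradacete and Troitsky [3, Section 6] recover the result within a more general theory. For nonnegative coefficients, they identify the norm above with the $1$-summing norm of an operator. This reduces the theorem to the computation of summing norms of diagonal operators, for which see Garling [4]. These are the two proofs known to me.

### Comparison of the statements

Our upper estimate implies the one in [1], because
$$\sqrt e=1.6487\ldots<1.676<K_G.$$
The last inequality is due to Davie and Reeds; see [5] for a proof. It is needed only to compare the two constants.

The lower estimate is printed in the arXiv version of [1] with constant $1$ for all real coefficients. This needs a correction. Since $\big||u|-|v|\big|\le|u-v|$,
$$
\big\|\,|\delta_{e_1}|-|\delta_{e_2}|\,\big\|\ \le\ \|e_1-e_2\|_p\ =\ 2^{1/p}\ =\ \frac1{\sqrt2}\,\|(1,-1)\|_r. \tag{1}
$$
The last display of the proof in [1] moves an absolute value inside a sum, which is valid for coefficients of one sign. Our theorem gives the constant $1$ in that case, and the best possible constant for arbitrary signs. The isomorphic conclusion of [1] is unaffected.

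### What is new

The main contribution is a direct proof. For the upper estimate, one explicit identity bounds $\sum|\lambda_j||\delta_{e_j}|$, in the lattice order, by a multiple of an average of unit vectors. No square function is formed, so the functional calculus and the Grothendieck–Krivine theorem both disappear. The lower estimate is a single application of the universal property. The smaller upper constant and the sharp constant for signed coefficients come out of the same argument.

The identity uses the complex Riesz product of Salem and Zygmund [6]. This is a classical way to construct bounded functions with prescribed coefficients, and hence to prove the $L_1$ Khintchine inequality; see Blei [7] for Riesz products on $\{-1,1\}^m$. We verify the two properties we need. The weights $a_j,b_j,c_j$ below are those of [1], as is the idea of testing on an orthogonal system of signs.

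## 2. Proof of the theorem

By homogeneity, assume $\sum_j|\lambda_j|^r=1$. Write
$$y_j=\delta_{e_j},\qquad f=\sum_{j=1}^m\lambda_j|y_j|.$$
Let $\varepsilon_1,\dots,\varepsilon_m$ be the coordinate functions on $\Omega=\{-1,1\}^m$, and let $\mathbb E$ denote the average over this finite set.

### The upper estimate

Put $a_j=|\lambda_j|^{r/2}$ and $b_j=|\lambda_j|^{r/p}$, with $b_j=1$ if $p=\infty$. Then $a_jb_j=|\lambda_j|$ and $\|a\|_2=\|b\|_p=1$. In particular, $Y=\sum_j\varepsilon_jb_jy_j$ has norm $1$ at every point of $\Omega$. Fix signs $s_1,\dots,s_m$ and define a real function on $\Omega$ by
$$
g=\operatorname{Im}\prod_{j=1}^m(1+i\,s_ja_j\varepsilon_j).
$$
Then
$$
|g|\le\prod_j(1+a_j^2)^{1/2}\le\prod_je^{a_j^2/2}=\sqrt e,
\qquad
\mathbb E[g\varepsilon_j]=s_ja_j .
$$
The second formula holds because the factors are independent with mean $1$, while $\mathbb E[\varepsilon_j(1+is_ja_j\varepsilon_j)]=is_ja_j$. Therefore, in the lattice order,
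$$
\sum_js_j|\lambda_j|\,y_j=\mathbb E[gY]\le\sqrt e\ \mathbb E|Y|.
$$
The right side does not depend on the signs $s_j$. In any vector lattice $\sup_s\sum_js_jz_j=\sum_j|z_j|$, since $|z|=z\vee(-z)$ and addition distributes over $\vee$. Hence
$$
|f|\le\sum_j|\lambda_j|\,|y_j|\le\sqrt e\ \mathbb E|Y|, \tag{2}
$$
and so $\|f\|\le\sqrt e\ \mathbb E\|Y\|=\sqrt e$.

### The lower estimate

Put $c_j=|\lambda_j|^{r-1}$ and $r'=r/(r-1)$, so that $\|c\|_{r'}=1$ and $1/r'+1/p=1/2$. Define
$$
R=(R_+,R_-):E\to L_1(\Omega)\oplus_1L_1(\Omega),\qquad
R_\pm x=\sum_{j:\ \pm\lambda_j>0}c_jx_j\varepsilon_j .
$$
By $\|\cdot\|_{L_1}\le\|\cdot\|_{L_2}$, orthonormality of the $\varepsilon_j$, and Hölder's inequality,
$$
\|R_+x\|_{L_1}^2+\|R_-x\|_{L_1}^2\le\sum_jc_j^2x_j^2\le\|x\|_p^2 .
$$
Thus $\|R\|\le\sqrt2$. If the $\lambda_j$ have the same sign, one of $R_\pm$ vanishes and $\|R\|\le1$. Since $|\varepsilon_j|$ is the constant function $\mathbf 1$,
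$$
\widehat Rf=\sum_j\lambda_j|Re_j|
=\Big(\sum_{\lambda_j>0}|\lambda_j|^r\,\mathbf 1,\ -\sum_{\lambda_j<0}|\lambda_j|^r\,\mathbf 1\Big).
$$
This vector has norm $1$, so $1\le\|R\|\,\|f\|$. This gives both lower estimates. They are optimal by (1) and by the case $m=1$. $\qquad\blacksquare$

## 3. Consequences and a remark

The proof of the theorem is complete. This section recovers the applications in [1] and comments on the upper constant.

### Arbitrary Banach lattices

The upper estimate used nothing about the $y_j$ except the bound on $\|Y\|$. So let $y_1,\dots,y_m$ be vectors in any Banach lattice with $\|\sum b_jy_j\|\le M\|b\|_p$ for all $b\in\mathbb R^m$. Then (2) gives
$$
\Big\|\sum_j\lambda_j|y_j|\Big\|\le\sqrt e\,M\,\|\lambda\|_r. \tag{3}
$$
This is [1, Lemma 3 and Remark 4], with $\sqrt e$ in place of $K_G$.

### Weak compact generation

A Banach space is *weakly compactly generated* (WCG) if it is the closed linear span of a weakly compact set. The following is [1, Corollary 8]. Working in the absolute weak topology lets us omit the enumeration of lattice polynomials, the subsequence extraction and the Eberlein–Šmulian theorem used there.

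**Corollary.** *For every set $\Gamma$, the spaces $FBL[\ell_p(\Gamma)]$, $2<p<\infty$, and $FBL[c_0(\Gamma)]$ are WCG.*

*Proof.* Let $X$ be one of these lattices and put $y_\gamma=\delta_{e_\gamma}$. Let $\tau$ be the locally convex topology on $X$ given by the seminorms $x\mapsto\varphi(|x|)$, where $0\le\varphi\in X^*$. It is finer than the weak topology, since every functional is a difference of positive ones. The modulus is $\tau$-continuous, since $\big||x|-|y|\big|\le|x-y|$.

Suppose that $\varphi\ge0$ and $\varphi(|y_\gamma|)\ge\eta>0$ for $n$ distinct indices $\gamma$. By (3), $n\eta\le\sqrt e\,\|\varphi\|\,n^{1/r}$, which bounds $n$ because $r>1$. So every $\tau$-neighbourhood of $0$ contains all but finitely many $y_\gamma$. Hence $K_0=\{0\}\cup\{y_\gamma:\gamma\in\Gamma\}$ is $\tau$-compact. Define
$$
K_{n+1}=\{x+ty+|z|:\ x,y,z\in K_n,\ -1\le t\le1\}.
$$
By induction, $K_n$ is $\tau$-compact, hence weakly compact, and lies in the ball of radius $3^n$. The sets $K_n$ increase. Their union is a vector sublattice containing every $y_\gamma$, so it is dense in $X$.

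Finally, $K=\bigcup_n4^{-n}K_n$ is weakly compact, because every weak neighbourhood of $0$ contains all but finitely many of the sets $4^{-n}K_n$. Its linear span is dense in $X$. $\qquad\blacksquare$

### Remark on the upper constant

Any proof of the upper estimate for $c_0$ also proves the $L_1$ Khintchine inequality with the same constant $C$. Indeed, given $t\in\mathbb R^m$, define $T:c_0\to L_1(\Omega)$ by $Tx=\sum_jt_jx_j\varepsilon_j$. By convexity and symmetry, $\|T\|=\mathbb E|\sum_jt_j\varepsilon_j|$. Also $\widehat T\big(\sum_j|t_j||\delta_{e_j}|\big)=\|t\|_2^2\,\mathbf 1$. The upper estimate therefore gives
$$
\|t\|_2\le C\ \mathbb E\Big|\sum_jt_j\varepsilon_j\Big|. \tag{4}
$$
Taking $t=(1,1)$ shows that $C\ge\sqrt2$.

Conversely, Szarek [8] proved (4) with $C=\sqrt2$. By [2], $FBL[E]$ is a lattice of functions on $E^*$ with the pointwise order. Applying Cauchy–Schwarz and Szarek's inequality pointwise gives (2) with $\sqrt2$ in place of $\sqrt e$. So, if one is willing to quote these two results, the upper constant becomes $\sqrt2$ for every $p$, and this is optimal for $c_0$.
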